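\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\Grid}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pos}{\mathrm{pos}}

\begin{document}

\title{Hilbert's Thirteenth Problem and Differentiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We prove that every sufficiently smooth function of $n$ variables is a finite
superposition of addition and everywhere differentiable functions of one variable.
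Three layers suffice. The innermost layer does not depend on the function, and the
other two can be taken of class $C^r$ for any prescribed finite~$r$.
We also show that $r$ cannot be infinite, and that the represented function needs
more than $n-1$ derivatives in general.
\end{abstract}

\maketitle

\section{Introduction}

Hilbert's thirteenth problem~\cite{Hilbert} asks to what extent functions of several
variables can be obtained by composing functions of fewer variables. For its history see
Lorentz~\cite{Lorentz} or Vitushkin~\cite{Vitushkin2004}. For continuous functions
the problem was solved by Arnold~\cite{Arnold} and Kolmogorov~\cite{Kolmogorov}:
every continuous $f$ on $[0,1]^n$ has the form
\begin{equation}\label{eq:K}
f(x)=\sum_{j=1}^{2n+1} g_j\Big(\sum_{p=1}^n\phi_{jp}(x_p)\Big)
\end{equation}
with continuous $g_j$ and $\phi_{jp}$. Fridman~\cite{Fridman} showed that the inner
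functions $\phi_{jp}$ can be taken to be Lipschitz. These constructions do not give
differentiable outer functions $g_j$, however smooth $f$ may be.

The classical results on superpositions of differentiable functions are negative.
Hilbert observed that counting Taylor coefficients excludes the representation of all
analytic functions by analytic functions of fewer variables.
Vitushkin~\cite{Vitushkin1954} proved that some $C^s$ function of $n$ variables is not a
superposition of $C^{s'}$ functions of $n'$ variables if $s,s'\geq1$ and $n/s>n'/s'$.
Vitushkin and Henkin~\cite{VitushkinHenkin} proved that for $n=2$ and any fixed $C^1$ inner
functions, sums of the form \eqref{eq:K}, with any fixed number of terms, omit some polynomial.
This leaves the question whether every smooth, or even every analytic, function is a
superposition of differentiable functions of fewer variables. We answer it affirmatively.

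\begin{thm}\label{thm-main}
For all $n,r\geq1$ there are integers $m,s$ and differentiable functions
$\phi_{jp}:[0,1]\to\R$ with bounded derivatives such that every $f\in C^s([0,1]^n)$ can be
written as
\begin{equation}\label{eq:main}
f(x)=\sum_{i=1}^m G_i\bigg(\sum_{j=1}^m g_{ij}\Big(\sum_{p=1}^n\phi_{jp}(x_p)\Big)\bigg),
\qquad x\in[0,1]^n,
\end{equation}
with $G_i,g_{ij}\in C^r(\R)$.
\end{thm}

Here ``differentiable'' means having a finite derivative at every point.
The derivatives of our inner functions are not continuous, so we do not decide
Kolmogorov's conjecture that some analytic function of two variables is not a superposition
of addition and $C^1$ functions of one variable (see \cite{Lorentz}).
The theorem shows that the conjecture fails once continuity of the derivatives is dropped.
In fact it is enough to admit one exceptional function.

\begin{cor}\label{cor-single}
There is a differentiable function $\phi:\R\to\R$ with bounded derivative such that, for all
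$n$ and $r$, every $C^\infty$ function on $[0,1]^n$ is a superposition of $\phi$, addition,
and $C^r$ functions of one variable.
\end{cor}

Theorem~\ref{thm-main} also answers a question that has been prominent since Girosi and
Poggio~\cite{GirosiPoggio} objected to the use of \eqref{eq:K} in neural networks:
can smoothness of $f$ be passed on to those functions in the representation that depend on~$f$?
The closest earlier result known to us is due to Schmidt-Hieber~\cite{SchmidtHieber}. With a
discontinuous inner function he obtains an outer function that is H\"older continuous, with an
exponent of at most $\log 2/(n\log3)$, and he notes that his representation does not transfer
higher smoothness. Liu et al.~\cite{KAN} suggested that more layers might allow smoother
functions, but their approximation theorem assumes that a smooth representation is given.
Song et al.~\cite{Song} construct $C^2$ superpositions that approximate $f$, with a number of terms
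that grows with the accuracy. In \eqref{eq:main} the representation is exact, the number of terms
is fixed, and everything that depends on $f$ is of class~$C^r$.

In section~\ref{sec-inner} we construct the inner functions. They embed the cube in a space $\R^N$,
and they record their own argument at infinitely many scales. In section~\ref{sec-ridge} we show how
smooth functions can read this record. In section~\ref{sec-outer} we approximate $f$ on shrinking
neighborhoods of the embedded cube, which proves Theorem~\ref{thm-main}. Our use of $2n+1$ families,
one of which is available at each point, comes from Kolmogorov~\cite{Kolmogorov}, and correcting an
error by ever faster oscillations follows the pattern of Nash~\cite{Nash}.
In section~\ref{sec-limits} we show that $s\geq n$ is necessary for $n\geq 2$, and that $C^r$ cannot be
replaced by $C^\infty$. Our value of $s$ is polynomial in $n$ and $r$, and we have not tried to optimize it.

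We use the maximum norm on Euclidean spaces. A function is in $C^s([0,1]^n)$ if it extends to a compactly
supported $C^s$ function on $\R^n$. We write $|D^jg|$ for the largest absolute value of a partial derivative
of $g$ of order~$j$. In sections \ref{sec-inner}--\ref{sec-outer} the numbers $n$ and $r$ are fixed, and the
constants denoted by $C$ or implied by $O(\cdot)$ depend on $n$ and $r$ only. We put
\begin{gather*}
d=(2n+1)(9n+4),\qquad N=n(2d+1),\qquad B=37(N+2),\\
A=(2r+4)(N+2)B,\qquad K=A^2+1,\qquad s=2K.
\end{gather*}
We let $\lambda_0$ be a power of $2$ that is sufficiently large in terms of $n$ and $r$;
the constants $C$ do not depend on this choice. Our scales are
\[
\lambda_k=\lambda_0^{A^k},\qquad \mu_k=\lambda_k^B,\qquad \Lambda_k=\mu_k^{N+2},
\qquad\text{so that}\qquad \lambda_{k+1}=\lambda_k^A=\Lambda_k^{2r+4}.
\]
When $k$ is fixed we abbreviate $\lambda=\lambda_k$, $\mu=\mu_k$, $P=\lambda^{-30}$ and $\kappa=\lambda^{-37}$.

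\section{Differentiable inner functions}\label{sec-inner}

In this section we build two curves in $\R^d$, one for the even scales and one for the odd scales.
We first obtain them as limits of polygonal paths, and then make them differentiable by a change of parameter.

Divide the coordinates of $\R^d$ into $2n+1$ \emph{banks}. Each bank consists of one \emph{switch}
coordinate $y$ and $3n+1$ \emph{registers}, and each register is a triple of coordinates $(a,b,c)$.
We call $c$ the \emph{label} of the register.

An \emph{$h$-path} is a finite polygonal path with vertices in $h\Z^d$, each edge of which changes one
coordinate by $\pm h$. This coordinate is the \emph{direction} of the edge. Paths are parametrized by
arc length, starting at time~$0$.

To \emph{displace} a path $\Gamma$, we translate each edge by a vector, called its \emph{offset}, and we join
consecutive translated edges by a \emph{connector}, which changes the first offset into the second one coordinate
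at a time. Suppose that the connectors have total length at most $L$, and that all offsets, including those along
the connectors, have norm at most~$L$. Then the new path $\widetilde\Gamma$ satisfies
$|\widetilde\Gamma(t)-\Gamma(t)|\leq2L$ on the domain of~$\Gamma$. If an edge of $\Gamma$ starts at time $t_0$, we call
$[t_0,t_0+L]$ an \emph{exceptional interval}. Each edge is delayed by at most $L$, so outside the exceptional
intervals $\Gamma$ and $\widetilde\Gamma$ are differentiable and have the same derivative.

Let $\Gamma_0=\Gamma_1$ be the segment from the origin to $(1,0,\dots,0)$. Suppose that $k\geq2$ and that
$\Gamma_{k-2}$ is a $\mu_{k-2}^{-1}$-path of length between $1$ and~$2$. We displace it twice.

\medskip
\textit{Setting the switches.}
The offset of an edge is $1/(2\lambda)$ in the switch of every bank that does not contain the direction of
the edge, and $0$ in all other coordinates. A connector changes only the switches in which the two offsets differ,
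of which there are at most two. Call the result $\Gamma_k^*$. Here we can take $L=\lambda^{-1/2}$.

\medskip
\textit{Setting the registers.}
Subdivide $\Gamma_k^*$ into a $\lambda^{-6}$-path, which has at most $2\lambda^6$ edges. The offset of the $j$th edge is
$(1/\mu,1/\mu,j\kappa)$ in every register that does not contain the direction of the edge, and $0$ in all other
coordinates. A connector treats the registers one after another. In each register it first lowers the offset of
$a$ to $0$, then moves the offsets of $b$ and $c$ to their new values, and finally raises the offset of $a$ to its new
value. The result is a $\mu^{-1}$-path $\Gamma_k$. Each connector has length $O(\lambda^{-31})$, so we can take
$L=\lambda^{-24}$.

\medskip
As $\lambda_0$ is large, all lengths remain at most $2$, and for $t\in[0,1]$ all coordinates remain in $[-2,2]$.
For $\eps\in\{0,1\}$, the paths $\Gamma_k$ with $k\equiv\eps\pmod2$ converge on $[0,1]$ to a $1$-Lipschitz
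curve $\gamma^\eps$, and for these $k\geq 2$ we have
\begin{equation}\label{eq:close}
|\gamma^\eps-\Gamma_k|\leq\mu_k^{-2},\qquad |\gamma^\eps-\Gamma_k^*|\leq\lambda_k^{-2}.
\end{equation}

Obtaining differentiability by a change of parameter is a classical device, see Bruckner and
Goffman~\cite{BrucknerGoffman}. We need a H\"older bound as well, and for this we use the series of
Pompeiu~\cite{Pompeiu}.

\begin{lem}\label{lem-param}
There is an increasing homeomorphism $\tau^\eps$ of $[0,1]$ such that $u^\eps=\gamma^\eps\circ\tau^\eps$ is
differentiable, and such that for $t=\tau^\eps(x)$ and $t'=\tau^\eps(x')$ we have
\begin{equation}\label{eq:holder}
\tfrac12|t-t'|\leq|x-x'|\leq2|t-t'|^{1/3}.
\end{equation}
\end{lem}
\begin{proof}
List the exceptional intervals of all displacements leading to $\gamma^\eps$ as $[t_i,t_i+L_i]$. Then
\[
\sum_iL_i^{1/3}\leq\sum_{k\geq2}\big(2\mu_{k-2}\lambda_k^{-1/6}+2\lambda_k^{-2}\big)\leq\tfrac12 .
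\]
Let $\xi(t)=t+\sum_iL_i^{1/3}(t-t_i)^{1/3}$. On $[0,1]$ we have
$|t-t'|\leq|\xi(t)-\xi(t')|\leq2|t-t'|^{1/3}$. So the inverse $\tau^\eps$ of $(\xi-\xi(0))/(\xi(1)-\xi(0))$
satisfies~\eqref{eq:holder}.

The difference quotient of the cube root between $\alpha^3$ and $\beta^3$ is $(\alpha^2+\alpha\beta+\beta^2)^{-1}$,
which is positive and at most $4/(3\alpha^2)$. Therefore
\[
\xi'(t)=1+\tfrac13\sum_iL_i^{1/3}|t-t_i|^{-2/3}\in[1,\infty]
\]
at every $t$, by dominated convergence if the sum is finite and by Fatou's lemma if it is not. Hence $\tau^\eps$ is
differentiable everywhere. Let $t=\tau^\eps(x)$. If $\xi'(t)=\infty$, then $\tau^\eps$ has derivative $0$ at $x$, and so
has $u^\eps$, because $\gamma^\eps$ is Lipschitz.

If $\xi'(t)<\infty$, then for all but finitely many $i$ we have $|t-t_i|\geq L_i^{1/2}$, so that the $i$th interval has
distance at least $\frac12L_i^{1/2}$ from~$t$. Thus $\Gamma_k$ is differentiable at $t$ for all large $k\equiv\eps$.
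Each later displacement changes the derivative by at most $2$, and only on its exceptional intervals. It follows that
all difference quotients of $\gamma^\eps-\Gamma_k$ at $t$ are bounded by $4\sum L_i^{1/2}$, where the sum is over the
intervals of the later displacements. This bound tends to $0$ as $k\to\infty$. So $\gamma^\eps$ is differentiable at $t$,
and $u^\eps$ is differentiable at~$x$.
\end{proof}

Define the $2$-Lipschitz map $X:[0,1]^n\to\R^N$ by
\[
X(x)=\big(x_p,u^0(x_p),u^1(x_p)\big)_{p\leq n},
\]
and let $\Nb(\delta)$ be the open $\delta$-neighborhood of its image. From now on we work in $\R^N$, whose points we denote
by $w$ or~$z$. The $n$ copies of a bank in the positions of $u^\eps(x_1),\dots,u^\eps(x_n)$ together form a
\emph{bank of parity $\eps$}, and we group the copies of a register in the same way. So a bank now has switches
$y_1,\dots,y_n$, and a register has coordinates $(a_p,b_p,c_p)_{p\leq n}$. By ``parity $k$'' we mean parity $k\bmod 2$.
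When a bank is fixed, $v$ denotes the vector of all its register coordinates, and $\Grid_k$ denotes the set of
those $v$ whose entries lie in $\mu_{k-2}^{-1}\Z\cap[-2,2]$.

The next two lemmas contain everything that we will use about~$X$.

\begin{lem}\label{lem-switch}
Let $k\geq2$. For every bank of parity $k$ there is a set of points $x\in[0,1]^n$, at which we call the bank
\emph{idle}, such that the following hold.
\begin{enumerate}[\rm (i)]
\item At every point $X(x)$, some switch of the bank is within $\lambda^{-2}$ of $\lambda^{-1}\Z$, or $v$ is within
$\lambda^{-2}$ of $\Grid_k$.
\item If the bank is idle at $x$, then at $X(x)$ all its switches are within $\lambda^{-2}$ of $\lambda^{-1}(\Z+\frac12)$,
and $v$ is within $\lambda^{-2}$ of $\Grid_k$.
\item For every subset of $[0,1]^n$ of diameter at most $4/\lambda$, some bank of parity $k$ is idle on all of it.
\end{enumerate}
\end{lem}
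\begin{proof}
Let $\eps\equiv k$ and $h=\mu_{k-2}^{-1}$, and note that $h\Z\subseteq\lambda^{-1}\Z$. Consider the $n$ points
$\Gamma_k^*(\tau^\eps(x_p))$. Call the bank idle at $x$ if at each of them its switch is in $h\Z+1/(2\lambda)$ and its
register coordinates are in $h\Z$. Then (ii) follows from~\eqref{eq:close}. On $\Gamma_k^*$ a register coordinate leaves
$h\Z$ only along a translated edge of which it is the direction, and there the switch of its bank is in $h\Z$. This gives~(i).

For (iii), by \eqref{eq:holder} each $\tau^\eps(x_p)$ stays in an interval of length less than~$h$. During this interval
$\Gamma_k^*$ stays on two consecutive translated edges and their connector. So only the banks containing the directions of
these two edges can violate the condition for this~$p$. This excludes at most $2n$ of the $2n+1$ banks.
\end{proof}

\begin{lem}\label{lem-register}
Let $k\geq2$. There is a map $\pos:\kappa\Z^n\to X([0,1]^n)$, and for every $x$ there is a point $X_k(x)\in[-2,2]^N$ within
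$\mu^{-2}$ of $X(x)$, such that at $X_k(x)$ every register of parity $k$ has at least one of the following properties.
\begin{enumerate}[\rm (i)]
\item It is \emph{off}: some $a_p$ or $b_p$ lies in $P\Z$.
\item It is \emph{readable}: all $a_p,b_p$ lie in $P\Z+[0,1/\mu]$, the label $c=(c_p)_p$ lies in $\kappa\Z^n$, and
$|\pos(c)-X(x)|\leq C\lambda^{-2}$.
\end{enumerate}
Moreover, every bank of parity $k$ has a readable register that is \emph{on}, meaning that all its $a_p,b_p$ lie in $P\Z+1/\mu$.
\end{lem}
\begin{proof}
Let $\eps\equiv k$, and obtain $X_k(x)$ from $X(x)$ by replacing each $u^\eps(x_p)$ by $\Gamma_k(\tau^\eps(x_p))$.
Given $c$, write $c_p\equiv j_p\kappa\pmod P$ with $0\leq j_p<\lambda^7$, and let $\pos(c)=X(x')$, where
$\tau^\eps(x'_p)=\min(1,j_p\lambda^{-6})$.

Fix $p$. Along an edge of the subdivided path $\Gamma_k^*$, all coordinates other than the direction lie in
$\lambda^{-6}\Z\subseteq P\Z$. So on the $j$th translated edge, a register that contains the direction is off, and every other
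register is congruent to $(1/\mu,1/\mu,j\kappa)$ modulo~$P$. On a connector, a register is off if the offset of $a$ is~$0$.
Otherwise it is congruent to $(a,1/\mu,j\kappa)$, where $0<a\leq1/\mu$ and $j$ is the number of an adjacent edge.
In both situations $|\tau^\eps(x_p)-j\lambda^{-6}|\leq2\lambda^{-6}$. By \eqref{eq:holder}, a register that is not off is
therefore readable.

For each $p$, at most three registers fail to have $a_p,b_p\in P\Z+1/\mu$: the one that the connector is treating, and those
containing the directions of the adjacent edges. A bank has $3n+1$ registers, so one of them is on.
\end{proof}

\section{Ridge sums}\label{sec-ridge}

We now show that the registers of a bank can be read by a superposition of a very simple kind.

\begin{defi}
A \emph{ridge sum} is a finite sum $R(w)=\sum_\ell g_\ell(\ell(w))$, where the $\ell$ are linear forms and the $g_\ell$ are
$C^\infty$ functions on $\R$, called the \emph{profiles}. The profiles are regarded as part of $R$, and we write
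$\|R\|_j=\max_\ell\sup|g_\ell^{(j)}|$.
\end{defi}

All ridge sums below use linear forms from finite lists that depend only on $n$ and~$r$. Thus they can be added profile by
profile, and $|D^jR|\leq C\|R\|_j$. To separate the points of a grid we use Liouville's inequality.

\begin{lem}\label{lem-liouville}
Let $q\leq N$ and $\ell(c)=\sum_{i=1}^q2^{i/(N+1)}c_i$, and let $0<h\leq1$. Then the numbers $\ell(c)+jh$, for distinct pairs
of $c\in(h\Z\cap[-2,2])^q$ and $j\in\Z$, are at least $h^{N+1}/C$ apart.
\end{lem}
\begin{proof}
The difference of two of them is $h\alpha$, where $\alpha=k_0+\sum_{i=1}^qk_i2^{i/(N+1)}$ for integers $k_i$ that are not all zero,
and $|k_i|\leq4/h$ for $i\geq1$. Since $2^{1/(N+1)}$ has degree $N+1$, the number $\alpha$ is a nonzero algebraic integer.
If $|\alpha|\leq1$, then $k_0=O(1/h)$, so its images under the $N$ other embeddings of the field are $O(1/h)$. Its norm is a nonzero
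integer, hence $|\alpha|\geq h^N/C$.
\end{proof}

The registers determine the position only up to an error $O(\lambda^{-2})$. The point of the next proposition is that we can
nevertheless evaluate a function with far greater accuracy at \emph{some} nearby point.

\begin{prop}\label{prop-read}
Let $k\geq2$ and fix a bank of parity~$k$. Let $\psi$ be a vector-valued $C^K$ function on $\Nb(\lambda^{-3/2})$ with
$|D^j\psi|\leq\delta\lambda^j$ for $j\leq K$. Then there is a vector $R$ of ridge sums in the register coordinates $v$ of the bank
such that:
\begin{enumerate}[\rm (i)]
\item $\|R\|_j\leq C\delta\mu^j$ for $j\leq3K$,
\item for every $w\in\Nb(\mu^{-2})$ there is a point $z$ with $|z-w|\leq C\lambda^{-2}$ and $|R(w)-\psi(z)|\leq C\delta\lambda^{-K}$.
\end{enumerate}
\end{prop}
\begin{proof}
We first write down a polynomial in auxiliary variables, and then realize its monomials by finite differences.

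\textit{Construction.}
Number the registers $1,\dots,3n+1$. For register $i$, take a formal variable $\beta_i$, let $c_i$ range over
$(\kappa\Z\cap[-2,2])^n$, and put $z_i=\pos(c_i)$. Let $H(t)=1-(1-t^K)^K$, so that $t^K$ divides $H$ and $(1-t)^K$ divides $1-H$. Put
\[
\sigma_i=H(\beta_i)\prod_{j<i}(1-H(\beta_j)),
\]
and consider
\begin{equation}\label{eq:formal}
\sum_i\sum_{l<K}\sum_{i_1,\dots,i_l}\sigma_i\sigma_{i_1}\cdots\sigma_{i_l}\,
\frac1{l!}D^l\psi(z_i)(z_{i_1}-z_i,\dots,z_{i_l}-z_i).
\end{equation}
Here a summand is replaced by $0$ if one of the vectors $z_{i_j}-z_i$ in it has norm greater than $1/\lambda$. A summand that
involves $z_i$ is divisible by $\beta_i^K$. So on expanding \eqref{eq:formal} we obtain a fixed number of terms
\begin{equation}\label{eq:term}
Q(c)\prod_{i\in I}\beta_i^{j_i},
\end{equation}
where $I\neq\emptyset$, $K\leq j_i\leq C$, and $Q=O(\delta)$ depends only on the labels $c=(c_i)_{i\in I}$.

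Fix such a term, and let $\nu=2n\sum_{i\in I}j_i$. Fix a smooth function $h$ of compact support with $h(t)=t^\nu/\nu!$ for
$|t|\leq2\nu+1$. Let $\ell$ be the form of Lemma~\ref{lem-liouville} in the label coordinates of the registers in $I$, and define
\[
g(t)=\sum_c\sum_{j\in\Z}Q(c)\,h\big(\mu(t-\ell(c)-jP)\big).
\]
The points $\ell(c)+jP$ are at least $\kappa^{N+1}/C=\lambda^{37}/(C\mu)$ apart, so the summands have disjoint supports.
Thus $g$ has period $P$ and $|g^{(j)}|\leq C\delta\mu^j$ for $j\leq3K$. Write $\Delta_ag(t)=g(t+a)-g(t)$. To the term
\eqref{eq:term} we associate the function
\begin{equation}\label{eq:diff}
w\mapsto\Big(\prod_{i\in I}\prod_{p\leq n}\Delta_{a_{ip}}^{j_i}\Delta_{b_{ip}}^{j_i}\,g\Big)(\ell(w)),
\end{equation}
where $a_{ip},b_{ip}$ are the coordinates of $w$ in register~$i$. Writing out the differences shows that \eqref{eq:diff} is a ridge
sum in $v$, with forms independent of $k$ and~$\psi$. Let $R$ be the sum of these functions over all terms. Then (i) holds.

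\bigskip
\textit{Verification.}
Let $|w-X(x)|<\mu^{-2}$, so that $|w-X_k(x)|\leq2\mu^{-2}$. If register $i$ is readable at $X_k(x)$, let $c_i$ be its label there.
The coordinates $a_{ip},b_{ip}$ of $w$ are then congruent modulo $P$ to numbers $\tilde a_{ip},\tilde b_{ip}$ of absolute value at most
$2/\mu$, and we set
\[
\beta_i=\prod_{p\leq n}\mu^2\tilde a_{ip}\tilde b_{ip}.
\]
For the other registers we set $\beta_i=0$ and $c_i=0$.

We compare \eqref{eq:term} with \eqref{eq:diff}. Since $g$ is periodic, the increments in \eqref{eq:diff} may be reduced modulo~$P$.
If all registers in $I$ are readable, then $g$ is evaluated only within $(2\nu+1)/\mu$ of $\ell(c)$, where it is a polynomial of degree
$\nu$ with leading coefficient $Q(c)\mu^\nu/\nu!$. We take $\nu$ differences, so \eqref{eq:diff} equals \eqref{eq:term} exactly.
Otherwise \eqref{eq:term} is $0$ and some register in $I$ is off. Then an increment of size at most $2\mu^{-2}$ occurs at least $K$
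times, so \eqref{eq:diff} is $O(\mu^{-2K}\sup|g^{(K)}|)=O(\delta\mu^{-K})$. Hence $R(w)$ differs from \eqref{eq:formal} by
$O(\delta\mu^{-K})$.

All $\sigma_i$ are $O(1)$, and if $\sigma_i\neq0$ then register $i$ is readable and $|z_i-w|\leq C\lambda^{-2}$. In particular no nonzero
summand of \eqref{eq:formal} has been discarded. Some register is on, and for this register $\beta_i=1+O(1/\mu)$. Therefore
\[
1-\sum_i\sigma_i=\prod_i(1-H(\beta_i))=O(\mu^{-K}).
\]
Let $z=w+\sum_i\sigma_i(z_i-w)$. Then $|z-w|\leq C\lambda^{-2}$, and whenever $\sigma_i\neq0$ we have
\[
z_i+\sum_j\sigma_j(z_j-z_i)=z+\Big(1-\sum_j\sigma_j\Big)(z_i-w)=z+O(\mu^{-K}\lambda^{-2}).
\]
The $i$th part of \eqref{eq:formal} is $\sigma_i$ times the value at this point of the Taylor polynomial of $\psi$ at $z_i$ of degree $K-1$.
By Taylor's theorem this value is $\psi(z)+O(\delta\lambda^{-K})$. Summing over $i$ gives~(ii).
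\end{proof}

\section{Smooth outer functions}\label{sec-outer}

In this section we prove Theorem~\ref{thm-main}. Proposition~\ref{prop-read} cannot be applied directly to the error that we want
to correct, since the distance from $z$ to $w$ is too large. Instead we use it to supply the phases of a fast oscillation, chosen so
that the oscillation agrees with the error to high order at~$z$.

Let $e_1,\dots,e_M$ be the functions on $\R^N$ that are products of one factor for each coordinate, the factors being taken from $1$,
$\cos2\pi jt$ and $\sin2\pi jt$ with $1\leq j\leq K$. At any given point, the derivatives of order less than $K$ of a linear combination of
the $e_i$ can be prescribed arbitrarily. For one variable this follows from the Vandermonde determinant, and for any number of variables it
follows by taking products. For a bank with switches $y_p$ define the trigonometric polynomials
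\[
\rho(w)=\prod_{p\leq n}\sin^{2K}(\pi y_p),\qquad S(w,\theta)=\sum_{i=1}^Me_i(w)\sin(2\pi\theta_i).
\]

Every bank will carry \emph{data}, consisting of a ridge sum $U$ on $\R^N\times\R^M$ and of ridge sums $\theta_1,\dots,\theta_M$ and $\eta_\alpha$
in its register coordinates $v$. Here $\alpha$ ranges over the multi-indices with $|\alpha|\leq r$. The \emph{output} of the bank is the function
\begin{equation}\label{eq:output}
w\mapsto U(w,\theta(v))+\sum_{|\alpha|\leq r}\eta_\alpha(v)w^\alpha .
\end{equation}

\begin{defi}
A ridge sum $R$ is \emph{$k$-small} if $\|R\|_j\leq\lambda_k^{-1/2}\Lambda_k^{\max(0,j-r)}$ for $j\leq3K$. It has \emph{level $k$} if it is a sum
of at most two $l$-small ridge sums for each $l\leq k$.
\end{defi}

A ridge sum of level $k$ satisfies
\begin{equation}\label{eq:level}
|D^jR|\leq C\lambda_0^{-1/2}\Lambda_k^{\max(0,j-1)}\qquad(j\leq3K).
\end{equation}
So if the data have level $k$, then by the chain rule the derivatives of order $j\leq3K$ of $(w,t)\mapsto U(w,\theta(v)+t)$ and of the output
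are $O(\Lambda_k^j)$ for $|w|\leq3$.

The oscillation added at scale $k$ is far larger than the error that it has to correct. We therefore prepare the phases in advance, so that
it initially cancels.

\begin{defi}
A bank of parity $k$ is \emph{tuned for $k$} if for every $v_0\in\Grid_k$:
\begin{enumerate}[\rm (i)]
\item $\lambda_k\theta(v_0)$ is within $\lambda_0^{-1/4}$ of $\Z^M$,
\item all derivatives of order less than $K$ of $w\mapsto S(\lambda_kw,\lambda_k\theta(v))$ vanish at all points with $v=v_0$.
\end{enumerate}
\end{defi}

\begin{lem}\label{lem-tune}
Let $k\geq2$. A bank of parity $k$ whose data have level $k-2$ can be tuned for $k$ by adding to $\theta$ a vector $R$ of $(k-2)$-small ridge
sums in $v$ with $\|R\|_0\leq1/\lambda_k$.
\end{lem}
\begin{proof}
Write $w=(v,v')$, and index the $e_i$ by pairs, so that $e_{ij}(w)=e'_i(v)e''_j(v')$. Fix $v_0\in\Grid_k$, and let
$\vartheta(\xi)=\lambda\big(\theta(v_0+\xi/\lambda)-\theta(v_0)\big)$. By \eqref{eq:level}, the derivatives of $\vartheta$ at $0$ of order less than
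$K$ are $O(\lambda_0^{-1/2})$. We look for $\zeta\in\R^M$ such that for each $j$ the derivatives of order less than $K$ of
\[
\xi\mapsto\sum_ie'_i(\xi)\sin\big(2\pi(\zeta_{ij}+\vartheta_{ij}(\xi))\big)
\]
vanish at $\xi=0$. This is a fixed smooth system of equations in $\zeta$, with the derivatives of $\vartheta$ as parameters. When the parameters
vanish, $\zeta=0$ is a solution, and the derivative with respect to $\zeta$ is surjective there. The implicit function theorem gives a solution
$\zeta=O(\lambda_0^{-1/2})$.

Choose $Q(v_0)\in[0,1/\lambda)^M$ such that $\lambda(\theta(v_0)+Q(v_0))\equiv\zeta$ modulo $\Z^M$. Since $\lambda v_0$ has integer entries,
$e'_i(\lambda v)=e'_i(\xi)$ for $v=v_0+\xi/\lambda$. So both conditions hold for $\theta+R$ at $v_0$ as soon as $R=Q(v_0)$ near~$v_0$.

Let $\ell$ be the form of Lemma~\ref{lem-liouville} in $v$, fix a smooth $h:\R\to[0,1]$ of compact support that equals $1$ near $0$, and put
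\[
R(v)=\sum_{v_0\in\Grid_k}Q(v_0)\,h\big(\Lambda_{k-2}(\ell(v)-\ell(v_0))\big).
\]
The numbers $\ell(v_0)$ are at least $\mu_{k-2}/(C\Lambda_{k-2})$ apart, so the supports are disjoint. Thus $R=Q(v_0)$ near each $v_0$,
$\|R\|_0\leq1/\lambda$, and $\|R\|_j\leq C\Lambda_{k-2}^j/\lambda$ for $j\leq 3K$. Since $C\Lambda_{k-2}^r/\lambda\leq\lambda_{k-2}^{-1/2}$, the components of $R$
are $(k-2)$-small.
\end{proof}

The next proposition is the main step of the proof.

\begin{prop}\label{prop-correct}
Let $k\geq2$, and consider a bank of parity $k$ that is tuned for $k$ and whose data have level $k-1$. Let $\Omega$ be the set of all $z$ such that
$|z-X(x)|<\lambda^{-3/2}$ for some $x$ at which the bank is idle. Let $E$ be a $C^{2K}$ function on $\Nb(\lambda^{-3/2})$ whose support, relative to
this set, lies in $\Omega$, and suppose that
\[
|D^jE|\leq\lambda^{j+1-A}\qquad(j\leq2K).
\]
Then we can add one $k$-small ridge sum to each of $U$, $\theta_i$ and $\eta_\alpha$ in such a way that on $\Nb(\mu^{-2})$ the output changes by
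$E+O(\lambda^{-K})$.
\end{prop}
\begin{proof}
Throughout the proof $U,\theta,\eta$ denote the old data. We write $\Lambda=\Lambda_{k-1}$, so that $\lambda=\Lambda^{2r+4}$, and
\[
J_zg=\big(\lambda^{-|\alpha|}\partial^\alpha g(z)\big)_{|\alpha|<K}.
\]
By \emph{scaled derivatives} we mean derivatives in which $\lambda z$ is used as a variable instead of~$z$, any other variables being unchanged.
Order $0$ is included.

\textit{Construction.}
To $U$ we add
\[
V(w,t)=\lambda^{-r-1}\rho(\lambda w)S(\lambda w,\lambda t).
\]
Expanding the fixed trigonometric polynomial $\rho S$ shows that $V$ is a ridge sum with $\|V\|_j\leq C\lambda^{j-r-1}$. So $V$ is $k$-small.

For $\zeta\in\R^M$ with $|\zeta|\leq1$ let
\[
U_\zeta(w)=U(w,\theta(v)+\zeta/\lambda)-U(w,\theta(v)),
\]
and define $V_\zeta$ from $V$ in the same way. Let $\Pi_{z,\zeta}$ be the Taylor polynomial of $U_\zeta$ at $z$ of degree $r$, and put
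\[
W_{z,\zeta}=V_\zeta+U_\zeta-\Pi_{z,\zeta},\qquad \Phi(z,\zeta)=\lambda^{r+1}J_zW_{z,\zeta}.
\]
Note that $W_{z,0}=0$. For $z\in\Omega$ we want to solve $J_zW_{z,\zeta}=J_zE$, and to this end we estimate the two parts of~$\Phi$.

First consider $U_\zeta-\Pi_{z,\zeta}$. For $|\alpha|<K$, the scaled derivatives of order at most $K+1$ of $(z,\zeta)\mapsto\partial^\alpha U_\zeta(z)$ are
\begin{equation}\label{eq:old}
O(\Lambda^{|\alpha|+1}/\lambda).
\end{equation}
Indeed, those of order $i\geq1$ are $O(\Lambda^{|\alpha|+i}\lambda^{-i})$, and for order $0$ we use the mean value theorem. The function
$U_\zeta-\Pi_{z,\zeta}$ contributes nothing to the components of $\Phi$ with $|\alpha|\leq r$. By \eqref{eq:old}, its contribution to the other components is
\[
O(\lambda^{r-|\alpha|}\Lambda^{|\alpha|+1})=O(\Lambda^{r+2}/\lambda)=O(\lambda^{-1/2}),
\]
and the same bound holds for its scaled derivatives up to order $K+1$.

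Next consider $V_\zeta$. By \eqref{eq:level}, the scaled derivatives of $\lambda\theta$ of orders $1,\dots,3K$ are $O(\lambda_0^{-1/2})$. So the scaled derivatives
of $\lambda^{r+1}J_zV_\zeta$ up to order $K+1$ are $O(1)$. Its derivative with respect to $\zeta_i$ at $\zeta=0$ is
\[
2\pi J_z\big(\rho(\lambda w)e_i(\lambda w)\cos(2\pi\lambda\theta_i(v))\big).
\]
For $z\in\Omega$, Lemma~\ref{lem-switch}(ii) gives $\rho(\lambda z)\geq\frac12$. Together with tuning it also shows that at $z$ the vector $\lambda\theta$ is within
$2\lambda_0^{-1/4}$ of $\Z^M$. So $J_z$ of the cosine differs from $J_z1$ by $O(\lambda_0^{-1/4})$. Combining both parts we find
\[
\partial_\zeta\Phi(z,0)=L(\lambda z)+O(\lambda_0^{-1/4}),
\]
where $L(w)$ is the matrix whose $i$th column is $2\pi(\partial^\alpha(\rho e_i)(w))_{|\alpha|<K}$. This is a fixed smooth periodic matrix, and it is surjective
wherever $\rho\neq0$. Hence its right inverse $L^+=L^{\mathsf T}(LL^{\mathsf T})^{-1}$ has bounded derivatives of each order on $\{\rho\geq\frac12\}$.

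For $z\in\Omega$, the map $Y\mapsto\Phi(z,L^+(\lambda z)Y)$ fixes $0$, and on a ball of radius $1/C$ its derivative is within $\frac12$ of the identity. By the
contraction principle it has an inverse on the ball of half that radius. We thus obtain a function $\Psi(z,Y)$ with
\[
\Phi(z,\Psi(z,Y))=Y,\qquad\Psi(z,0)=0,
\]
and implicit differentiation shows that its scaled derivatives up to order $K+1$ are $O(1)$.

Let $\delta=\lambda^{r+2-A}$ and $Y(z)=\lambda^{r+1}J_zE$. The scaled derivatives of $Y$ up to order $K$ are at most~$\delta$. Put $\zeta(z)=\Psi(z,Y(z))$ on $\Omega$ and
$\zeta(z)=0$ on the rest of $\Nb(\lambda^{-3/2})$. This function vanishes off the support of $E$, so it is of class $C^K$, and
\begin{equation}\label{eq:match}
J_zW_{z,\zeta(z)}=J_zE\qquad\text{for all }z\in\Nb(\lambda^{-3/2}).
\end{equation}
Because $\Psi(z,0)=0$ identically, the chain rule and the mean value theorem show that the scaled derivatives of $\zeta$ up to order $K$ are $O(\delta)$.
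The coefficients of $\Pi_{z,\zeta}$ vanish for $\zeta=0$, and by \eqref{eq:old} their scaled derivatives up to order $K+1$ are $O(1)$. So the same estimate $O(\delta)$
holds for the functions $\omega_\alpha$ defined by
\[
-\Pi_{z,\zeta(z)}(w)=\sum_{|\alpha|\leq r}\omega_\alpha(z)w^\alpha .
\]
Apply Proposition~\ref{prop-read} to $\psi=(\zeta/\lambda,(\omega_\alpha)_\alpha)$, and add the resulting vector $R$ to $(\theta,\eta)$. We have
$\|R\|_j\leq C\lambda^{r+2-A}\mu^j$, and $A\geq r+3+rB$, so its components are $k$-small.

\bigskip
\textit{Verification.}
Let $w\in\Nb(\mu^{-2})$, and take $z$ as in Proposition~\ref{prop-read}(ii). The first derivatives of $U+V$ are $O(1)$, so replacing $R(w)$ by $\psi(z)$ affects
the new output by $O(\lambda^{-K})$. Therefore the output at $w$ has changed by
\[
V(w,\theta(v))+W_{z,\zeta(z)}(w)+O(\lambda^{-K}).
\]
The derivatives of order $K$ of $W_{z,\zeta(z)}$ and of $E$ are $O(\lambda^K)$, and $|w-z|\leq C\lambda^{-2}$. So \eqref{eq:match} and Taylor's theorem give
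$W_{z,\zeta(z)}(w)=E(w)+O(\lambda^{-K})$.

It remains to show that $V(w,\theta(v))=O(\lambda^{-K})$. By Lemma~\ref{lem-switch}(i) there are two cases. If some switch of $w$ is within $2\lambda^{-2}$ of
$\lambda^{-1}\Z$, then $\rho(\lambda w)=O(\lambda^{-2K})$. Otherwise $|v-v_0|\leq2\lambda^{-2}$ for some $v_0\in\Grid_k$. The derivatives of order $K$ of
$S(\lambda w,\lambda\theta(v))$ are $O(\lambda^K)$, and those of lower order vanish where $v=v_0$, because the bank is tuned. So this factor is $O(\lambda^{-K})$.
\end{proof}

Tuning a bank disturbs its output. This is the reason for having two parities: the banks of one parity repair the disturbance caused by tuning the others.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Extend $f$ to a compactly supported $C^{2K}$ function on $\R^n$, and regard it as a function on $\R^N$ that depends only on the coordinates $x_1,\dots,x_n$.
A constant factor can be absorbed in the $G_i$, so we may assume that $|D^jf|\leq\lambda_2^{-A}$ for $j\leq2K$.

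\textit{Construction.}
We start with all data equal to $0$, and proceed in stages $k=2,3,\dots$. Let $F$ be the sum of the current outputs of all banks. At the beginning of stage $k$
the following will hold:
\begin{enumerate}[\rm (a)]
\item all data have level $k-1$,
\item the banks of parity $k$ are tuned for $k$,
\item $|f-F|\leq\lambda_k^{-A}$ on $\Nb(2/\lambda_k)$.
\end{enumerate}
This is true for $k=2$.

At stage $k$ we first use Lemma~\ref{lem-tune} to tune the banks of parity $k+1$ for $k+1$. This adds at most the second $(k-1)$-small term to each of their
$\theta_i$, so (a) remains true. It changes $F$ by $O(1/\lambda_{k+1})=O(\lambda^{-A})$.

Now let $E=f-F$. On $\Nb(2/\lambda)$ we have $E=O(\lambda^{-A})$ and $|D^{2K}E|=O(\Lambda_{k-1}^{2K})=O(\lambda^K)$. So for $z\in\Nb(1/\lambda)$, the Taylor polynomial at $0$
of degree $2K-1$ of $\xi\mapsto E(z+\xi/\lambda)$ is $O(\lambda^{-A}+\lambda^{-K})=O(\lambda^{-A})$ on $[-1,1]^N$. The same then holds for its coefficients. Hence
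\begin{equation}\label{eq:error}
|D^jE|\leq C\lambda^{j-A}\quad\text{on }\Nb(1/\lambda)\qquad(j\leq2K).
\end{equation}

Fix a smooth function $\chi$ supported in $[-1,1]^n$ whose integer translates sum to~$1$. By Lemma~\ref{lem-switch}(iii) we can assign each $\nu\in\Z^n$ to a bank of
parity $k$ that is idle at all $x\in[0,1]^n$ with $|\lambda x-\nu|\leq2$. Let $\chi_q(x)$ be the sum of $\chi(\lambda x-\nu)$ over the $\nu$ assigned to bank $q$, again regarded
as a function on $\R^N$. If $z$ is in the support of $\chi_q$ and $|z-X(x)|<\lambda^{-3/2}$, then bank $q$ is idle at~$x$. By \eqref{eq:error} and the Leibniz rule,
$\chi_qE$ therefore satisfies the hypotheses of Proposition~\ref{prop-correct} for bank~$q$.

We apply that proposition to each bank of parity~$k$. Since $\sum_q\chi_q=1$, the new $F$ satisfies
\[
|f-F|\leq C\lambda^{-K}\leq\lambda^{-A^2}=\lambda_{k+1}^{-A}
\]
on $\Nb(\mu^{-2})$, which contains $\Nb(2/\lambda_{k+1})$. The data now have level $k$, and the banks of parity $k+1$ have not changed since they were tuned.
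So (a)--(c) hold for $k+1$.

\bigskip
\textit{Verification.}
A $k$-small ridge sum has $\|R\|_j\leq\lambda_k^{-1/2}$ for $j\leq r$, and the linear forms come from fixed finite lists. So every profile converges, together with its
first $r$ derivatives, uniformly on~$\R$. Let $F$ be formed from the limiting data. By (c) we have $F(X(x))=f(x)$ for all $x\in[0,1]^n$.

In \eqref{eq:output}, the function $U$ is a sum of $C^r$ functions of linear forms in $(w,\theta)$. The second term is a fixed polynomial in $(w,\eta)$, and hence a linear
combination of powers of linear forms in $(w,\eta)$. After substituting $\theta(v)$ and $\eta(v)$, each of these forms becomes a sum of $C^r$ functions of linear forms
in~$w$. Adding zero terms if necessary, we get
\[
F(w)=\sum_{i=1}^mG_i\Big(\sum_{j=1}^mg_{ij}(\ell_j(w))\Big),
\]
where $G_i,g_{ij}\in C^r(\R)$, and where $m$ and the forms $\ell_j$ do not depend on~$f$. Finally, $\ell_j(X(x))=\sum_p\phi_{jp}(x_p)$, where $\phi_{jp}$ is a linear combination of
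the identity and the coordinates of $u^0$ and~$u^1$. By Lemma~\ref{lem-param} these functions are differentiable and Lipschitz.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-single}]
Enumerate the functions $\phi_{jp}$ for all $n$ and $r$, and multiply each by a positive constant so that it and its derivative are bounded by~$1$. Let $\phi$ be the translate
of the $i$th function on $[2i,2i+1]$, for $i\geq0$. Fill the gaps with cubic polynomials matching values and derivatives, and extend $\phi$ affinely to the negative axis.
Every $\phi_{jp}$ is a composition of $\phi$ with affine functions.
\end{proof}

\section{Limits on the smoothness}\label{sec-limits}

One might hope that every differentiable function is a superposition of differentiable functions of one variable and addition. This is not so. By Baire's theorem,
Vitushkin's obstruction~\cite{Vitushkin1954}, in the entropy form given to it by Kolmogorov (see \cite{Lorentz}), does not require continuous derivatives.

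\begin{prop}
For every $n\geq2$ there is a function in $C^{n-1}([0,1]^n)$ that is not a superposition of addition and differentiable functions of one variable.
\end{prop}
\begin{proof}
Let $f$ be such a superposition. Let $g_1,\dots,g_l$ be the occurrences of functions of one variable in it, and let $h_i(x)$ be the argument of~$g_i$. For an integer $L$,
consider the set of all $x$ such that
\[
|g_i(h_i(x'))-g_i(h_i(x))|\leq L|h_i(x')-h_i(x)|\qquad\text{for all }i\text{ and all }x'\in[0,1]^n .
\]
These sets are closed and cover the cube, so one of them contains a rational subcube~$Q$. After increasing $L$, we see that on $Q$ the function $f$ is given by the same
formula with $L$-Lipschitz functions $g_i:\R\to[-L,L]$.

Fix $Q$, $L$ and the shape of the formula. The functions on $Q$ obtained in this way are covered by $\exp(O(1/\eps))$ closed balls of radius $\eps$ in the uniform norm, since
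this is true for bounded $L$-Lipschitz functions on a bounded interval. On the other hand, take any ball in $C^{n-1}([0,1]^n)$. By adding to its center disjoint bumps in $Q$,
of height $\pm2\eps$ and of width a large multiple of $\eps^{1/(n-1)}$, we find $\exp(c\eps^{-n/(n-1)})$ elements of the ball whose restrictions to $Q$ are more than $2\eps$ apart.
So the functions whose restrictions to $Q$ are of the above kind form a nowhere dense subset of $C^{n-1}([0,1]^n)$. There are only countably many choices of $Q$, $L$ and the
shape, and Baire's theorem finishes the proof.
\end{proof}

We finally show that Theorem~\ref{thm-main} fails for $r=\infty$, even for analytic $f$, with any number of layers, and with inner functions that are merely continuous and may
depend on~$f$. The proof reduces the question to Hilbert's count of Taylor coefficients~\cite{Hilbert}.

\begin{prop}
There is an analytic function $f$ on $\R^2$ that cannot be written on $[0,1]^2$ as $F(u_1(x_1),u_2(x_2))$, where $u_1,u_2$ are continuous maps into Euclidean spaces and $F$ is a
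superposition of addition and $C^\infty$ functions of one variable.
\end{prop}
\begin{proof}
Let $f$ be given by an everywhere convergent power series whose coefficients are algebraically independent over the rationals, and suppose that it has such a representation.
We may assume that $x_p$ is one of the coordinates of $u_p(x_p)$, and then regard $f$ as a function on the domain of~$F$.

Let $I_1,I_2\subseteq[0,1]$ be nonempty open intervals. Choose a smooth submanifold $S_p$ of least dimension that contains the image under $u_p$ of some nonempty open subinterval of~$I_p$.
After shrinking, we may assume that $u_p(I_p)\subseteq S_p$ and that $S_p$ is covered by one chart. If a smooth function on $S_p$ vanishes on $u_p(I_p)$, then so does its differential,
since otherwise its zero set would locally be a smaller such submanifold. By induction all its derivatives vanish there. Applying this to each variable in turn, we see that the
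restriction of $F-f$ to $S_1\times S_2$ vanishes to infinite order on $u_1(I_1)\times u_2(I_2)$.

By Sard's theorem the coordinate $x_p:S_p\to\R$ has a regular value $t_p\in I_p$. So it has a smooth local right inverse $\tilde u_p$ with $\tilde u_p(t_p)=u_p(t_p)$. It follows that $f$
has the same Taylor series at $(t_1,t_2)$ as $F(\tilde u_1(x_1),\tilde u_2(x_2))$.

The latter is a superposition of some number $l$ of smooth functions of one variable, and its shape does not depend on $I_1,I_2$. Its $k(k+3)/2$ partial derivatives of orders $1,\dots,k$
are fixed integer polynomials in the $lk$ derivatives of orders $1,\dots,k$ of these functions. For $k>2l$ these polynomials are algebraically dependent over the rationals. Thus one nonzero
rational polynomial in the partial derivatives of $f$ vanishes on a dense subset of $[0,1]^2$, and hence at the origin. This contradicts the choice of~$f$.
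\end{proof}

\end{document}
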